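\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}

\title{Closed Formulas for the $N$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N \geq 3$ point masses move under Newtonian gravity. The known non-integrability theorems restrict the first integrals of this system, but leave open whether its general solution can be written using special functions. We settle this question for all masses. A formula is allowed to contain arbitrary analytic functions of the initial conditions, algebraic functions, derivatives, quadratures, solutions of linear differential equations in time, implicit equations, and arbitrary analytic functions of $k$ variables. We show that the distance between two of the bodies is given by such a formula, on some open set of times and initial conditions, if and only if $k \geq 4N-6$ in the plane or $k \geq 6N-10$ in space. These are the numbers of variables that remain once the symmetries of the problem have been used. In particular, the spatial three-body problem cannot be solved with special functions of fewer than eight variables.
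\end{abstract}

\tableofcontents

\section{Introduction}

Let $m_1, \ldots, m_N$ be positive masses, with positions $q_i$ and velocities $v_i$ in dimension $d \in \{2,3\}$. Write $q_{ij} = q_i - q_j$ and $v_{ij} = v_i - v_j$, and let $r_{ij}$ be the mutual distances. Newton's equations are
\[ \dot q_i = v_i, \qquad \dot v_i = - \sum_{j \neq i} m_j \frac{q_{ij}}{r_{ij}^3} . \]
They define an algebraic vector field $\xi$ on the smooth irreducible complex affine variety
\[ M = \Big\{ (q,v,r) : \sum m_i q_i = \sum m_i v_i = 0, \quad r_{ij}^2 = q_{ij} \cdot q_{ij} \neq 0 \Big\} , \]
which has dimension $n = 2d(N-1)$. We use $n$ linear functions of $(q,v)$ as local coordinates on $M$. The \emph{general solution} is the map $\Phi(t,a) = \Phi_t(a)$ giving the state at time $t$ in terms of the initial state $a$. We regard it as a holomorphic map $\Phi : \Delta \to M$, where $\Delta = \Delta_t \times \Delta_a \subset \C \times M$ is a small polydisk. Any branch may be used, and $\Delta_t$ need not contain $0$.

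When $N = 2$, the general solution can be written down with elementary functions and Kepler's equation. It is commonly said that no such closed formula exists when $N \geq 3$. The meaning of this depends on which special functions one accepts, so we accept all of them, and keep track only of how many variables they have.

\begin{notn}
Let $\cK$ be the field of meromorphic functions on $\Delta$, and let $P \subset \cK$ be the subfield of functions independent of $t$. A \emph{differential subfield} of $\cK$ is one stable under all $n+1$ partial derivatives. We write $K\langle z \rangle$ for the differential subfield generated by $K$ and a tuple $z$.
\end{notn}

\begin{defn}
\label{closeddef}
An extension $K \subset K'$ of differential subfields of $\cK$ is a \emph{step of arity $k$} if it is of one of the following types:
\begin{itemize}
\item[(i)] $K'$ has finite transcendence degree over $K$.
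\item[(ii)] $K' = K\langle z \rangle$, where $z$ is a vector satisfying $\partial_t z = \Gamma z$ for a matrix $\Gamma$ over $K$.
\item[(iii)] $K' = K\langle z_1, \ldots, z_e \rangle$, where $z$ satisfies $e$ equations
\[ G_j\big(w_{j0}(z), \ldots, w_{jk}(z)\big) = 0, \qquad 1 \leq j \leq e , \]
whose Jacobian determinant with respect to $z_1, \ldots, z_e$, evaluated at $z$, is non-zero in $\cK$. Here each $G_j$ is any holomorphic function on an open subset of $\C^{k+1}$, and the $w_{ji}$ are polynomials over $K$ for which $(w_{ji}(z))_i$ maps $\Delta$ holomorphically to that subset.
\end{itemize}
A function has a \emph{closed formula of arity $k$} if, after $\Delta$ is replaced by some smaller polydisk, it lies in a field obtained from $P(t)$ by finitely many such steps.
\end{defn}

We determine exactly when the $N$-body problem has such a formula.

\begin{thm}
\label{mainthm}
Let $N \geq 3$ and let the masses be arbitrary. Let $\rho$ be a non-constant rational function on $M$ depending only on the positions and mutual distances, for instance $\rho = r_{12}$. Then $\rho \circ \Phi$ has a closed formula of arity $k$ if and only if
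\[ k \geq 4N-6 \quad (d = 2), \qquad\qquad k \geq 6N - 10 \quad (d = 3). \]
\end{thm}

\begin{rem}
It is worth spelling out what Definition \ref{closeddef} permits. Because the tower starts at $P(t)$, every constant in a formula may be an arbitrary analytic function of the initial conditions. Steps of type (i) include algebraic functions and primitives of closed $1$-forms. They also include substitution into holonomic or abelian functions of any number of variables. Steps of type (ii) include integration with respect to time. Steps of type (iii) include substitution into any analytic function of $k$ variables, and the solution of transcendental equations like Kepler's. The parameters of a special function count as variables only if they vary. Even with all parameters and initial values varying, the Gauss hypergeometric function has four variables and a Painlev\'e transcendent has at most seven. No combination of these, therefore, solves the spatial three-body problem.

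The theorem is about finite formulas valid on an open set. It says nothing about individual orbits, nor about infinite expansions such as Sundman's \cite{Sundman}. Some regularity is also needed, since every continuous function on a cube is a superposition of addition and continuous functions of one variable \cite{Kolmogorov}.
\end{rem}

\subsection{Non-Integrability and Closed Formulas}

The classical impossibility theorems, due to Bruns \cite{Bruns} and Poincar\'e \cite{Poincare}, concern first integrals. Ziglin \cite{Ziglin} showed that meromorphic first integrals are obstructed by monodromy in complex time, and Morales-Ruiz and Ramis \cite{MR} recast this in terms of differential Galois groups. These methods prove the non-integrability of the planar three-body problem \cite{Tsygvintsev} and of the planar $N$-body problem \cite{Combot, MPC}. Casale \cite{CasaleMR} extended the obstruction to integration by quadratures. Such results do not exclude special functions. The obstruction they find is a linear differential equation with a large Galois group, typically of hypergeometric or Heun type, and the solutions of such equations are among the functions we allow.

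The question of a closed formula is addressed directly in the recent preprint \cite{hard}. It shows that predicting the motion of three bodies is PSPACE-hard, which excludes an efficiently computable formula provided that $\mathrm{P} \neq \mathrm{PSPACE}$. Our notion of formula is different. Theorem \ref{mainthm} is unconditional, applies on arbitrarily small open sets, and does not ask that the special functions be computable.

Measuring a function by the number of variables needed to build it goes back to Hilbert's thirteenth problem \cite{Hilbert}. The method of Hilbert and Ostrowski \cite{Ostrowski} is to show that superpositions satisfy algebraic differential equations which the given function does not; see \cite{Beloshapka} for recent work in this direction. The general solution $\Phi$ satisfies many algebraic differential equations, so to use this method we have to find out which ones.

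For this we use the point of view of the non-linear Galois theory of Umemura \cite{Umemura} and Malgrange \cite{Malgrange}, in which one studies the rational first integrals of a vector field on jet spaces. Two ideas are taken from work on the Painlev\'e equations. One is to degenerate to an integrable equation, as in Casale \cite{CasaleP1}. The other is to use non-linear monodromy, as in Cantat and Loray \cite{CL}; see also \cite{CW}. We will not need any theorems of that theory.

\subsection{Outline of the Method}

Rotations, scaling and the flow itself act on the set of solutions. Their general orbits in $M$ have codimension
\[ s := n - 2 - \binom{d}{2} = \begin{cases} 4N - 7, & d = 2, \\ 6N - 11, & d = 3. \end{cases} \]
Up to symmetry a solution thus depends on $s$ parameters and on time, which gives a formula of arity $s+1$. The content of Theorem \ref{mainthm} is that there is none of arity $s$.

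Let $f$ be a local first integral which is invariant under rotations and has weight one under scaling. Its Hamiltonian vector field $X_f$ moves the initial conditions, and so gives an infinitesimal deformation $X_f \Phi$ of the general solution. Our first task is:

\begin{quote}
\textbf{Step One:} Show that each deformation $X_f \Phi$ preserves every algebraic differential equation over $P(t)$ satisfied by $\Phi$.
\end{quote}

\noindent To do this we weaken gravity until the bodies move nearly along straight lines. Over complex time the distances $r_{ij}$ then define a Riemann surface with $2^{\binom{N}{2}}$ points at infinity. In \S\ref{secmon} we compute the monodromy around these points to second order, and show that the leading terms generate all jets of the functions $f$. Step One is deduced in \S\ref{secjets}.

\begin{quote}
\textbf{Step Two:} Show that the same remains true when $P(t)$ is enlarged by steps of arity $s$.
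\end{quote}

\noindent This is carried out in \S\ref{secmain}. The function $f$ can oscillate rapidly in any of $s$ directions. A special function of $s$ variables can follow all these oscillations only if its arguments are independent of time, and then it contributes nothing new. It follows that a function with a closed formula of arity $s$ is fixed by all of our deformations, and $\rho \circ \Phi$ is not.

\section{Monodromy near Free Motion}
\label{secmon}

We put a coupling constant $\ep$ in front of the potential, and set
\[ H_\ep = \frac12 \sum_i m_i \, v_i \cdot v_i + \ep V, \qquad V = - \sum_{i<j} \frac{m_i m_j}{r_{ij}} . \]
For functions written in terms of the differences $q_{ij}$ and $v_{ij}$, we use the Poisson bracket
\[ \{f, g\} = \sum_i \frac{1}{m_i} \Big( \frac{\partial f}{\partial v_i} \cdot \frac{\partial g}{\partial q_i} - \frac{\partial f}{\partial q_i} \cdot \frac{\partial g}{\partial v_i} \Big) . \]
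We put $X_f = \{f, \cdot\}$, so that $[X_f, X_g] = X_{\{f,g\}}$. We write $\xi_\ep = X_{H_\ep}$ and $H = H_1$. Then $\xi = \xi_1$.

\subsection{Symmetric Integrals}

Let $S$ generate the scaling $(q,v,r) \mapsto (\mu^2 q, \mu^{-1} v, \mu^2 r)$, and let $\Theta$ range over the infinitesimal rotations. We have
\[ S H_\ep = -2H_\ep, \qquad [S, \xi_\ep] = -3 \xi_\ep, \qquad S\{f,g\} = \{Sf, g\} + \{f, Sg\} - \{f,g\} . \]
The $q$-components of $\xi_\ep$, $S$ and $\Theta$ are $v$, $2q$ and $\Theta q$. Let $M^\circ \subset M$ be the dense open set where these span a space of dimension $2 + \binom{d}{2}$. On $M^\circ$ the fields $\xi_\ep$, $S$, $\Theta$ span an involutive distribution $\mathcal{D}_\ep$ of codimension $s$, and no non-zero vector in $\mathcal{D}_\ep$ has vanishing $q$-component.

\begin{defn}
A holomorphic function $f$ on an open subset of $M$ is an \emph{$\ep$-symmetric integral} if
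\begin{equation}
\label{symeq}
\xi_\ep f = 0, \qquad Sf = f, \qquad \Theta f = 0 \ \text{ for all } \Theta .
\end{equation}
When $\ep = 1$ we call $f$ a \emph{symmetric integral}.
\end{defn}

These functions form a Lie algebra under the Poisson bracket. Near a point of $M^\circ$ where $H_\ep \neq 0$, choose independent first integrals $u = (u_1, \ldots, u_s)$ of $\mathcal{D}_\ep$. Since $H_\ep^{-1/2}$ satisfies (\ref{symeq}), the $\ep$-symmetric integrals are the functions
\begin{equation}
\label{localform}
f = H_\ep^{-1/2} \, \psi(u_1, \ldots, u_s), \qquad \psi \text{ arbitrary} .
\end{equation}
The same description applies to the $\ell$-jets which satisfy (\ref{symeq}) to order $\ell - 1$. Consequently the $\ell$-jets of $\ep$-symmetric integrals form an algebraic vector bundle $\mathcal{J}_\ell$ of rank $\binom{\ell+s}{s}$ on
\[ \{ (\ep, x) \in \mathbb{A}^1 \times M^\circ : H_\ep(x) \neq 0 \} . \]

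We will repeatedly test differential operators on exponentials.

\begin{lem}
\label{symbollem}
Let $\varphi_1, \ldots, \varphi_e$ be holomorphic functions on a connected complex manifold. Let $\Lambda$ be a non-zero linear differential operator and $p(\lambda)$ a non-zero polynomial in $\lambda \in \C^e$, both with meromorphic coefficients. If $\Lambda\big(p(\lambda) \exp(\lambda \cdot \varphi)\big) = 0$ for all $\lambda$, then the principal symbol of $\Lambda$ vanishes on the span of $d\varphi_1, \ldots, d\varphi_e$.
\end{lem}

\begin{proof}
After division by $\exp(\lambda \cdot \varphi)$, the left side is a polynomial in $\lambda$. Its part of degree $\operatorname{ord} \Lambda + \deg p$ is the top-degree part of $p$ times the value of the symbol at $\sum \lambda_i \, d\varphi_i$.
\end{proof}

\subsection{Loops at Infinity}

We denote pairs of bodies by $\alpha$ and $\beta$. For $\alpha = ij$ put
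\[ D_\alpha = r_\alpha^2 \, |v_\alpha|^2 - (q_\alpha \cdot v_\alpha)^2, \qquad A_\alpha = - \frac{m_i m_j}{|v_\alpha|}, \qquad B_\alpha = \frac12 A_\alpha \log D_\alpha , \]
where $|v_\alpha| = (v_\alpha \cdot v_\alpha)^{1/2}$. Fix a real point $x_0 \in M^\circ$ with the following properties, each of which holds at a general point:
\begin{itemize}
\item[(a)] any $d+1$ or fewer of the velocities $v_i$ are affinely independent;
\item[(b)] the quadratic polynomials $(q_\alpha + t v_\alpha) \cdot (q_\alpha + t v_\alpha)$ in $t$ have simple roots (that is, $D_\alpha \neq 0$), and no two have a common root;
\item[(c)] if $d = 3$, then $v_{ij}$, $v_{il}$, $q_{il}$ are linearly independent for distinct $i,j,l$.
\end{itemize}
For the rest of this section we work on a sufficiently small complex ball $U$ about $x_0$, where $A_\alpha$ and $B_\alpha$ are holomorphic.

Let $\gamma$ be a loop in the $t$-plane based at $0$ and avoiding the roots in (b). Suppose each distance $r_\alpha(q + tv)$ returns to its initial value when continued along $\gamma$. For small $\ep$, following the flow of $\xi_\ep$ along $\gamma$ gives a map $h_\gamma : U \to M$. It is holomorphic in $\ep$, and is the identity when $\ep = 0$. Thus $h_\gamma^*$ acts on $\cO(U)[[\ep]]$ and has a logarithm there.

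\begin{prop}
\label{monprop}
We have $\log h_\gamma^* = X_{f_\gamma}$, where $f_\gamma \in \ep\,\cO(U)[[\ep]]$ is a formal solution of (\ref{symeq}). For each $\alpha$, and each $\beta \neq \alpha$, there are finite $\C$-linear combinations of the $f_\gamma$ of the form
\[ \ep A_\alpha + O(\ep^2) \qquad \text{and} \qquad \ep^2 C_{\alpha\beta} + O(\ep^3), \]
where $C_{\alpha\beta} = \{A_\alpha, B_\beta\} + \{A_\beta, B_\alpha\}$.
\end{prop}

\begin{proof}
In the variables $(q - tv, v)$, which agree with $(q,v)$ at $t = 0$, the motion has the time-dependent Hamiltonian $\ep V(t)$, where $V(t) = V(q + tv)$. Pullback along this motion is the solution $T$ of $\dot T = \ep \, T X_{V(t)}$. By the Magnus expansion \cite{Magnus}, its value along any path is $\exp X_f$, with
\[ f = \ep \int V(t) \, dt + \frac{\ep^2}{2} \iint_{t_1 < t_2} \{V(t_1), V(t_2)\} \, dt_1 \, dt_2 + \cdots . \]
The coefficient of $\ep^j$ is a linear combination of iterated integrals of brackets of $V(t_1), \ldots, V(t_j)$, and depends only on the homotopy class of the path.

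For the loop $\gamma$, this coefficient is invariant under rotations. If we let scaling multiply $t$ by $\mu^3$, then $V(t)\,dt$ has weight $1$ and each bracket has weight $-1$. For $\mu$ near $1$ the class of $\gamma$ is unchanged, so $Sf_\gamma = f_\gamma$. Finally, $h_\gamma^*$ fixes $H_\ep$, so its logarithm kills $H_\ep$. This says that $\xi_\ep f_\gamma = 0$.

Now choose signs $\sigma_\alpha = \pm 1$, and write $A_\sigma = \sum \sigma_\alpha A_\alpha$ and $B_\sigma = \sum \sigma_\alpha B_\alpha$. By (b), going around one root changes the sign of exactly one distance. So there is a path $\gamma_0$ from $0$ to a large $R > 0$, at the end of which
\[ r_\alpha = \sigma_\alpha |v_\alpha| \, t + O(1), \qquad V(t) = A_\sigma / t + O(t^{-2}) . \]
Let $c$ be the circle $|t| = R$, and let $\gamma_\sigma$ be $\gamma_0$ followed by $c$ and then by $\gamma_0^{-1}$. On $c$ we have $\{V(t_1), V(t_2)\} = O(R^{-3})$. Hence, modulo $\ep^3$,
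\[ f_c = 2\pi i \, \ep A_\sigma + \ep^2 O(R^{-1}) . \]
Since $T_{\gamma_\sigma} = T_{\gamma_0} T_c T_{\gamma_0}^{-1}$, we also have, modulo $\ep^3$,
\[ f_{\gamma_\sigma} = f_c + 2 \pi i \, \ep^2 \Big\{ \int_{\gamma_0} V(t) \, dt , \, A_\sigma \Big\} . \]

To compute the integral, put $g_\alpha^{\pm} = |v_\alpha| r_\alpha \pm q_\alpha \cdot v_\alpha$, evaluated at $q + tv$. Then
\[ V(t) = \sum_\alpha A_\alpha \frac{d}{dt} \log g_\alpha^+, \qquad g_\alpha^+ g_\alpha^- = D_\alpha . \]
Up to a factor $1 + O(R^{-1})$, the value $g_\alpha^+(R)$ is $2|v_\alpha|^2 R$ if $\sigma_\alpha = 1$, and is $-D_\alpha / (2 |v_\alpha|^2 R)$ if $\sigma_\alpha = -1$. Therefore
\[ \int_{\gamma_0} V(t) \, dt = - B_\sigma - B_0 + (\text{a function of } v \text{ and } R) + O(R^{-1}) , \]
where $B_0 = \sum_\alpha (A_\alpha \log g_\alpha^+(0) - B_\alpha)$ does not depend on $\sigma$. Functions of $v$ commute with $A_\sigma$. Letting $R \to \infty$ within a fixed homotopy class, we obtain
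\[ \frac{1}{2\pi i} f_{\gamma_\sigma} = \ep A_\sigma + \ep^2 \{A_\sigma, B_\sigma + B_0\} + O(\ep^3) . \]
Multiply this by $\sigma_\alpha$, or by $\sigma_\alpha \sigma_\beta$, and average over $\sigma$.
\end{proof}

\subsection{The Lie Algebra of Leading Terms}

Let $\fg \subset \cO(U)$ be the Lie algebra generated by the $A_\alpha$ and the $C_{\alpha\beta}$. By Proposition \ref{monprop}, it consists of $0$-symmetric integrals. We will show:

\begin{prop}
\label{genprop}
For each $\ell$, the $\ell$-jets of the elements of $\fg$ span the fibre of $\mathcal{J}_\ell$ at $(0,x)$, for a general point $x \in U$.
\end{prop}

We first produce exponentials in the closure $\overline{\fg}$ of $\fg$ for locally uniform convergence. Note that $\overline{\fg}$ is again a Lie algebra. As a quadratic form in $q_\beta$, the function $D_\beta$ has rank $d - 1$ and its kernel is spanned by $v_\beta$. We may therefore write
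\[ D_\beta = \pi_\beta^+(q_\beta) \, \pi_\beta^-(q_\beta) , \]
where the $\pi_\beta^\pm$ are linear forms depending holomorphically on $v_\beta$ and vanishing on $v_\beta$. We take them to be complex conjugate at real points, and equal if $d = 2$. At $x_0$, a real vector is killed by $\pi_\beta^\pm$ only if it is parallel to $v_\beta$.

\begin{defn}
For distinct $i,j,l$, the functions
\[ \varphi_{ijl}^\pm = \frac{\pi_{il}^\pm(v_{ij})}{|v_{ij}|^3 \, \pi_{il}^\pm(q_{il})} \]
are called \emph{phases}. We say that they are \emph{attached} to the pair $il$.
\end{defn}

Phases are first integrals of $\mathcal{D}_0$, and by (a) they do not vanish at $x_0$. Since $v_{lj} = v_{ij} - v_{il}$, we have
\begin{equation}
\label{ratio}
\varphi_{lji}^\pm / \varphi_{ijl}^\pm = - |v_{ij}|^3 / |v_{lj}|^3 .
\end{equation}

\begin{lem}
\label{explem}
If $\varphi$ is a phase attached to $\beta$, then $A_\beta \exp(\lambda \varphi) \in \overline{\fg}$ for all $\lambda \in \C$.
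\end{lem}

\begin{proof}
Let $\alpha = ij$, $\beta = il$ and $\varphi^\pm = \varphi_{ijl}^\pm$. The field $X = X_{A_\alpha}$ fixes the velocities and moves $q_\alpha$ parallel to $v_\alpha$, so it kills $B_\alpha$. It commutes with $X_{A_\beta}$, so it also kills $\{A_\beta, B_\alpha\}$. On the other hand $X q_\beta = m_j v_{ij} / |v_{ij}|^3$. For $e \geq 2$ we get
\[ X^{e-1} C_{\alpha\beta} = X^e B_\beta = \tfrac12 (-1)^{e-1} (e-1)! \, m_j^e \, A_\beta \big( (\varphi^+)^e + (\varphi^-)^e \big) . \]
Hence $\fg$ contains $A_\beta \big(p(\varphi^+) + p(\varphi^-)\big)$ for every polynomial $p(y)$ divisible by $y^2$.

If $d = 2$, then $\varphi^+ = \varphi^-$ maps $U$ into a closed disk not containing $0$. If $d = 3$, then by (c) the functions $\varphi^+$ and $\varphi^-$ map $U$ into two disjoint such disks. By Runge's theorem we can make $p$ approach $\exp(\lambda y)$ on one disk, and zero on the other if there are two.
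\end{proof}

\begin{lem}
\label{spanlem}
The differentials of the phases span the annihilator of $\mathcal{D}_0$ at $x_0$.
\end{lem}

\begin{proof}
Their common kernel contains $\mathcal{D}_0$ and is stable under complex conjugation. Let $(\delta q, \delta v)$ be a real vector in it. By (\ref{ratio}), this vector kills all the ratios $|v_\alpha| / |v_\beta|$. After subtracting a multiple of $S$, it kills all the $|v_\alpha|$. By (a), it then moves the velocities by an infinitesimal rotation, and after subtracting this we have $\delta v = 0$.

That it kills the phases now means $\delta q_\beta = \tau_\beta v_\beta$ for scalars $\tau_\beta$. Summing around a triangle gives
\[ \tau_{ij} v_{ij} + \tau_{jl} v_{jl} + \tau_{li} v_{li} = 0 . \]
By (a), the three scalars agree. So all the $\tau_\beta$ are equal, and our vector is a multiple of $\xi_0$.
\end{proof}

\begin{lem}
\label{connlem}
Join two phases by an edge if their Poisson bracket is non-zero. The resulting graph is connected.
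\end{lem}

\begin{proof}
Fix distinct $i,j,l$, and put $\chi = \log |v_{ij}| - \log |v_{lj}|$. The field $X_\chi$ fixes the velocities. For $h \notin \{i,j,l\}$ we compute
\begin{align*}
X_\chi q_{il} &\equiv \Big( \frac{1}{m_i |v_{ij}|^2} + \frac{1}{m_l |v_{lj}|^2} \Big) v_{ij} \pmod{v_{il}}, \\
X_\chi q_{ij} &\equiv - \frac{v_{lj}}{m_j |v_{lj}|^2} \pmod{v_{ij}}, \qquad\qquad X_\chi q_{ih} = \frac{v_{ij}}{m_i |v_{ij}|^2} .
\end{align*}
Thus for every pair $\beta$ containing $i$, the vector $X_\chi q_\beta$ is not parallel to $v_\beta$ at $x_0$. It follows that $\{\chi, \varphi\} \neq 0$ for every phase $\varphi$ attached to such a pair. By (\ref{ratio}), each such $\varphi$ is joined to $\varphi_{ijl}^+$ or to $\varphi_{lji}^+$. Taking $\varphi = \varphi_{ijl}^+$ shows that these two are joined to each other. So all phases attached to pairs containing $i$ lie in one component. This component does not depend on $i$, because any two bodies form a pair.
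\end{proof}

\begin{proof}[Proof of Proposition \ref{genprop}]
By Lemma \ref{connlem}, we can list the phases as $\varphi_1, \ldots, \varphi_e$ so that each one after the first has non-zero bracket with an earlier one. Let $\varphi_j$ be attached to $\beta_j$, and bracket the functions $A_{\beta_j} \exp(\lambda_j \varphi_j)$ together in this order. By Lemma \ref{explem} the result lies in $\overline{\fg}$. It has the form $p(\lambda) \exp(\lambda \cdot \varphi)$, where $p$ is a polynomial whose top-degree part is
\[ \prod_{j=1}^{e} A_{\beta_j} \cdot \prod_{j = 2}^{e} \Big( \lambda_j \sum_{i < j} \lambda_i \{\varphi_i, \varphi_j\} \Big) \neq 0 . \]
A linear differential operator with meromorphic coefficients which kills $\fg$ also kills $\overline{\fg}$. By Lemmas \ref{symbollem} and \ref{spanlem}, its principal symbol therefore vanishes on the annihilator of $\mathcal{D}_0$.

Write the elements of $\fg$ as in (\ref{localform}), and complete $u_1, \ldots, u_s$ to a coordinate system. If the proposition were false, there would be meromorphic functions $c_\nu$, not all zero, such that
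\[ \sum_{|\nu| \leq \ell} c_\nu \, \partial_u^\nu \big( H_0^{1/2} f \big) = 0 \qquad \text{for all } f \in \fg . \]
The principal symbol of this operator does not vanish on the span of $du_1, \ldots, du_s$, a contradiction.
\end{proof}

\section{Algebraic Relations among Jets of the Flow}
\label{secjets}

We now return to $\ep = 1$ and carry out Step One.

\subsection{Differential Invariants}

For $\ell \geq 1$, let $J_\ell$ be the variety of $\ell$-jets of locally invertible maps $(\C^n, 0) \to M$. It is smooth, affine and irreducible, and it is a principal bundle over $M$ for the group of $\ell$-jets of automorphisms of $(\C^n, 0)$. A local vector field $X$ on $M$ acts on jets by composition with its flow. This gives a vector field $X^{(\ell)}$ on $J_\ell$ which is invariant under the structure group. We put
\[ Y_\ell = \mathbb{A}^1 \times J_\ell, \qquad \zeta = \partial_t + \xi^{(\ell)} . \]
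For fixed $a$, the curve $t \mapsto (t, j_a^\ell \Phi_t)$ is an integral curve of $\zeta$.

\begin{prop}
\label{invprop}
If $I$ is a rational function on $Y_\ell$ with $\zeta I = 0$, then $X_f^{(\ell)} I = 0$ for every symmetric integral $f$.
\end{prop}

\begin{proof}
The field $X_f^{(\ell)}$ is tangent to the slices $t = \text{const}$, and time translates of $I$ are again first integrals. So it suffices to prove the claim on the slice $t = 0$, assuming that $I$ restricts to a rational function there.

The substitution $(t,q,v,r) \mapsto (t/\ep, q/\ep, v, r/\ep)$ takes solutions of $\xi_\ep$ to solutions of $\xi$. It pulls $I$ back to a first integral of $\partial_t + \xi_\ep^{(\ell)}$ depending rationally on $\ep$. Let $I_\ep$ be the restriction of this first integral to $t = 0$. We regard $I_\ep$ as an element of $\mathcal{M}((\ep))$, where $\mathcal{M}$ is the field of meromorphic functions on the part of $J_\ell$ above $U$.

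Let $\mathfrak{m}$ be the set of formal solutions $f \in \cO(U)[[\ep]]$ of (\ref{symeq}) such that $X_f^{(\ell)} I_\ep = 0$. It is a Lie algebra, and if $\ep f \in \mathfrak{m}$ with $f \in \cO(U)[[\ep]]$ then $f \in \mathfrak{m}$. Being the restriction of a first integral, $I_\ep$ is fixed by the action on jets of each monodromy map $h_\gamma$. On $\mathcal{M}((\ep))$ this action is $\exp X_{f_\gamma}^{(\ell)}$. Taking logarithms shows that $f_\gamma \in \mathfrak{m}$. By Proposition \ref{monprop}, every element of $\fg$ is then the constant term of an element of $\mathfrak{m}$.

The value of $X_f^{(\ell)} I_\ep$ depends linearly on the $(\ell+1)$-jet of $f$. So $I_\ep$ defines a rational linear form on the pullback of $\mathcal{J}_{\ell+1}$ to $\mathbb{A}^1 \times J_\ell$, where now the first coordinate is $\ep$. Extend scalars from the function field of this variety to $\mathcal{M}((\ep))$. The jets of elements of $\mathfrak{m}$ lie in the kernel of our form. By Proposition \ref{genprop}, we can find $\operatorname{rank} \mathcal{J}_{\ell+1}$ of these jets which are linearly independent modulo $\ep$, and hence linearly independent. The form therefore vanishes identically. Now set $\ep = 1$.
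\end{proof}

To pass from first integrals to arbitrary algebraic relations, we use a standard Wronskian argument; compare \cite{Pereira}. We call a point \emph{very general} if it lies outside a suitable countable union of proper closed subvarieties.

\begin{lem}
\label{wronlem}
Let $x \in M$ be very general, and let $y \in Y_\ell$ lie above $x$. Suppose that $R$ is a regular function on $Y_\ell$ vanishing on the integral curve of $\zeta$ through $y$. Then $(X_f^{(\ell)} R)(y) = 0$ for every symmetric integral $f$ defined near $x$.
\end{lem}

\begin{proof}
Let $E$ be a finite-dimensional space of regular functions on $Y_\ell$, with basis $(e_c)$. The subspace $E_y$ of functions vanishing on the integral curve through $y$ is defined by the linear conditions $(\zeta^i R)(y) = 0$ for $i \geq 0$. On the dense open set where these conditions have maximal rank, $y \mapsto E_y$ is a morphism to a Grassmannian, and it is constant along integral curves. On a smaller open set, $E_y$ thus has a basis
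\[ R_b = \sum_c I_{bc}(y) \, e_c \]
in which the $I_{bc}$ are rational first integrals of $\zeta$. Each $R_b$ vanishes at $y$, so $\sum_c I_{bc} e_c = 0$ identically. Applying $X_f^{(\ell)}$ to this identity and using Proposition \ref{invprop}, we find $(X_f^{(\ell)} R_b)(y) = 0$.

Countably many spaces $E$ exhaust the coordinate ring, so the conclusion holds for very general $y \in Y_\ell$. It is also invariant under time translation and under the structure group of $J_\ell$. Together these act transitively on each fibre of $Y_\ell \to M$, and the lemma follows.
\end{proof}

\subsection{Deforming the General Solution}
\label{secdeform}

From now on we take $\Delta$ so small that $\Delta_a$ and $\Phi(\Delta)$ lie in $M^\circ$, and that the functions $H^{-1/2}$ and $u_1, \ldots, u_s$ of (\ref{localform}) are holomorphic on $\Delta_a$. Let $\fh$ be the Lie algebra of symmetric integrals on $\Delta_a$. For $f \in \fh$, we let $X_f$ act on $\cK$ through the variable $a$; its coefficients lie in $P$. We identify $\Phi$ with the tuple of its coordinates $q$, $v$, $r$.

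The map $\Phi_t$ preserves the Poisson bracket, the field $\xi$ and the rotations, and it preserves $S$ modulo $\xi$. Hence it preserves $\mathcal{D}_1$ and carries symmetric integrals to symmetric integrals.

\begin{defn}
A differential subfield $K$ of $\cK$ containing $P(t)$ is \emph{inert} if for every $f \in \fh$ there is a derivation $\delta_f$ of $K\langle \Phi \rangle$ which vanishes on $K$ and satisfies
\[ \delta_f (\partial^\nu \Phi) = \partial^\nu (X_f \Phi) \]
for every iterated partial derivative $\partial^\nu$ in $(t,a)$.
\end{defn}

\begin{prop}
\label{baseprop}
The field $P(t)$ is inert.
\end{prop}

\begin{proof}
By the equations of motion, $P(t)\langle \Phi \rangle$ is generated as a field over $P(t)$ by the derivatives $\partial_a^\nu \Phi$. Let $R = 0$ be a polynomial relation among those of order at most $\ell$. Clearing denominators, we may assume that its coefficients lie in $\cO(\Delta_a)[t]$. We must show that the linearization of $R$ vanishes on the $\partial_a^\nu (X_f \Phi)$.

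It is enough to check this on the dense set of $(t,a)$ for which $\Phi_t(a)$ is very general. With $a$ fixed, $R$ is a regular function on $Y_\ell$ vanishing on the integral curve through $y = (t, j_a^\ell \Phi_t)$. The function $g = f \circ \Phi_t^{-1}$ is a symmetric integral near $\Phi_t(a)$, and the components of $X_g^{(\ell)}$ at $y$ are the values of $\partial_a^\nu (X_f \Phi)$. So Lemma \ref{wronlem} gives what we need.

This defines a derivation $\delta_f$ commuting with the derivatives in $a$. It agrees with $X_f$ on rational functions of $\Phi$, and in particular $\delta_f \partial_t \Phi = X_f \partial_t \Phi = \partial_t \delta_f \Phi$. Hence it commutes with $\partial_t$ as well.
\end{proof}

\begin{lem}
\label{movelem}
For $\rho$ as in Theorem \ref{mainthm}, there is $f \in \fh$ with $X_f (\rho \circ \Phi) \neq 0$.
\end{lem}

\begin{proof}
Suppose not. Taking $f = H^{-1/2}$ and $f = H^{-1/2} u_i$ gives $\{u_i, \rho \circ \Phi_t\} = 0$ for all $i$. So the Hamiltonian field of $\rho \circ \Phi_t$ lies in $\mathcal{D}_1$, and hence so does $X_\rho$ on $\Phi_t(\Delta_a)$. But $\rho$ does not depend on $v$, so the $q$-component of $X_\rho$ is zero. This forces $X_\rho = 0$, whereas $\rho$ is non-constant.
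\end{proof}

\section{Proof of the Main Result}
\label{secmain}

In the next two subsections $K$ is an inert field and $F = K\langle \Phi \rangle$. The derivations $\delta_f$ are unique and commute with the partial derivatives. From $\delta_f \delta_g \Phi = X_g X_f \Phi$ we get
\begin{equation}
\label{comm}
[\delta_f, \delta_g] = \delta_{\{g,f\}} .
\end{equation}
Write $f = H^{-1/2} \psi(u)$. By the chain rule, for each $\phi \in F$ there are finitely many $c_\nu \in F$, independent of $f$, such that
\begin{equation}
\label{opform}
\delta_f \phi = \sum_\nu c_\nu \, (\partial^\nu \psi)(u) .
\end{equation}
In particular, for $f_\lambda = H^{-1/2} \exp(\lambda \cdot u)$ with $\lambda \in \C^s$, we have
\[ \delta_{f_\lambda} \phi = p_\phi(\lambda) \exp(\lambda \cdot u), \qquad p_\phi(\lambda) = \sum_\nu c_\nu \lambda^\nu . \]

\subsection{Adjoining Special Functions}

Following Ax \cite{Ax} and Johnson \cite{Johnson}, we linearize using K\"ahler differentials. In this section $d$ denotes the universal derivation $\cK \to \Omega := \Omega_{\cK/K}$, and $\nabla$ denotes the ordinary gradient in $(t,a)$. The space $\Omega$ is a left module over the ring $\mathcal{R}$ of linear differential operators with coefficients in $\cK$, by the rule
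\[ \partial_j (g \, dh) = (\partial_j g) \, dh + g \, d(\partial_j h) . \]
As the characteristic is zero, the submodule $\cK \, dF$ is $\cK \otimes_F \Omega_{F/K}$. So $\delta_f$ defines an $\mathcal{R}$-linear map $\cK \, dF \to \cK$, which we write as $\theta \mapsto \langle \delta_f, \theta \rangle$.

\begin{defn}
Let $W \subset \cK^{n+1}$ be the span of $\nabla u_1, \ldots, \nabla u_s$. An element $\theta \in \Omega$ is \emph{small} if it is killed by an operator in $\mathcal{R}$ whose principal symbol does not vanish identically on $W$.
\end{defn}

\begin{lem}
\label{smalllem}
The small elements form a submodule of $\Omega$. If $\theta \in \cK \, dF$ is small, then $\langle \delta_f, \theta \rangle = 0$ for all $f \in \fh$.
\end{lem}

\begin{proof}
The ring $\mathcal{R}$ is filtered by order, and its associated graded ring is a polynomial ring over $\cK$. A finitely generated $\mathcal{R}$-module thus has a characteristic variety in $\mathbb{A}^{n+1}_{\cK}$. In a short exact sequence, the characteristic variety of the middle term is the union of the other two \cite[App. D]{HTT}. That of $\mathcal{R}\theta$ is cut out by the principal symbols of the operators killing $\theta$. So $\theta$ is small exactly when this variety does not contain $W$. Since $W$ is irreducible, the first claim follows.

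For the second, note that $\langle \delta_f, \theta \rangle$ has the form (\ref{opform}) with $c_\nu \in \cK$. Thus $\langle \delta_{f_\lambda}, \theta \rangle = p(\lambda) \exp(\lambda \cdot u)$ with $p = \sum c_\nu \lambda^\nu$. An operator killing $\theta$ kills this function for every $\lambda$. By Lemma \ref{symbollem} we have $p = 0$, so all the $c_\nu$ vanish.
\end{proof}

\begin{prop}
\label{specialprop}
If $K \subset K'$ is a step of type (i), or a step of type (iii) with $k \leq s$, then $K'$ is inert.
\end{prop}

\begin{proof}
It suffices to show that $\cK \, dK'$ consists of small elements. For then, by Lemma \ref{smalllem}, the form $\langle \delta_f, \cdot \rangle$ vanishes on $\cK \, dF \cap \cK \, dK'$. So it extends to a linear form on $\cK \, dF + \cK \, dK'$ vanishing on the second summand. Composing this with $d$ gives the required derivation of $FK' = K'\langle \Phi \rangle$.

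For a step of type (i), the module $\cK \, dK'$ is finite-dimensional over $\cK$. Choose $j$ with $\partial_j u_1 \neq 0$. Each element of the module is killed by a non-zero polynomial in $\partial_j$, and so is small.

For a step of type (iii), let $G(w_0, \ldots, w_k) = 0$ be one of the equations, where now $w_i \in K'$. Write $G_i \in \cK$ for the partial derivatives of $G$ evaluated at $w$, and put
\[ \theta = \sum_i G_i \, dw_i . \]
The $e$ forms obtained in this way are the images of $dz_1, \ldots, dz_e$ under the Jacobian matrix, so they generate the $\mathcal{R}$-module $\cK \, dK'$. It remains to show that each such $\theta$ is small.

The $G_i$ are not all zero, since the Jacobian matrix is invertible, and $\sum G_i \nabla w_i = 0$. So the span $W'$ of the $\nabla w_i$ has dimension at most $k \leq s$. Suppose first that $W \subset W'$. Then $W = W'$, so the $w_i$ are independent of $t$. They lie in $P \subset K$, and $\theta = 0$.

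Otherwise, there is an operator $\Lambda = \sum_j b_j \partial_j$ which kills all the $w_i$ but not all the $u_i$. It kills the $G_i$ too, so
\[ \Lambda \theta = \sum_{i,j} G_i \, b_j \, d(\partial_j w_i) = \sum_i G_i \, d(\Lambda w_i) - \sum_j \Big( \sum_i G_i \, \partial_j w_i \Big) db_j = 0 . \]
The symbol of $\Lambda$ does not vanish on $W$, so $\theta$ is small.
\end{proof}

\subsection{Adjoining Solutions of Linear Equations}

The symbol of $\partial_t$ vanishes on $W$, so steps of type (ii) need a different argument. It uses the bracket on $\fh$.

\begin{lem}
\label{orderlem}
Let $K \subset E_0 \subset F$ be a field of finite transcendence degree over $K$ which is stable under all the $\delta_f$. Then all the $\delta_f$ vanish on $E_0$.
\end{lem}

\begin{proof}
For $\phi \in E_0$, the polynomial $p_\phi$ is a linear combination of the polynomials belonging to a transcendence basis. So the degrees of the $p_\phi$ are bounded. If the lemma is false, choose $\phi \in E_0$ with $p_\phi \neq 0$ of maximal degree $e$.

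Since $N \geq 3$, we have $s > n/2$, so the independent functions $u_1, \ldots, u_s$ cannot all Poisson commute. They do commute with $H$. So for a suitable $g = H^{-1/2} u_j$, the linear form $b(\lambda) = \sum_i \lambda_i \{g, u_i\}$ is non-zero. We have $\{g, f_\lambda\} = b(\lambda) f_\lambda$. By (\ref{opform}), the function $\delta_{\{g, f_\lambda\}} \phi$ is therefore $\exp(\lambda \cdot u)$ times a polynomial of degree exactly $e + 1$. But by (\ref{comm}) it equals
\[ \delta_{f_\lambda} \delta_g \phi - \delta_g \delta_{f_\lambda} \phi = \Big( p_{\delta_g \phi}(\lambda) - \sum_\nu (\delta_g c_\nu) \lambda^\nu \Big) \exp(\lambda \cdot u) , \]
where we used that $\delta_g$ kills $\exp(\lambda \cdot u) \in P$. As $\delta_g \phi \in E_0$, the polynomial on the right has degree at most $e$, a contradiction.
\end{proof}

\begin{prop}
\label{linearprop}
If $K \subset K'$ is a step of type (ii) whose matrix $\Gamma$ is holomorphic on $\Delta$, then $K'$ is inert.
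\end{prop}

\begin{proof}
For each $j$, the derivatives $\partial_a^\nu z$ with $|\nu| \leq j$ together satisfy a linear system in $t$ whose coefficients are holomorphic and lie in $K$. Let $Z$ be a holomorphic fundamental matrix of this system, and let $E = K(Z)$. Then $E$ contains these derivatives, because $P \subset K$. It suffices to show, for each $j$, that $\delta_f$ extends to $FE$ with $\delta_f Z = 0$.

We work with differential modules for the single derivation $\partial_t$, whose field of constants in $\cK$ is $P$. Call a finite-dimensional module \emph{trivial} if it is spanned by horizontal vectors. Recall that a submodule of a trivial module is trivial. Put $E_0 = E \cap F$.

We first show that $\delta_f$ kills $E_0$. The entries of $Z^{-1} dZ$ are horizontal and span $\Omega_{E/K}$, so this module is trivial. Hence so is its submodule $E \otimes_{E_0} \Omega_{E_0/K}$. The derivation $\delta_f$ gives an $E$-linear map from this submodule to $\cK$ which commutes with $\partial_t$. This map sends horizontal vectors into $P$, so its image lies in $E$. Thus $\delta_f E_0 \subset E \cap F = E_0$, and Lemma \ref{orderlem} applies.

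We next show that the relations satisfied by $Z$ over $F$ are defined over $E_0$. Let $\mathsf{Z}$ be a matrix of indeterminates, and let $\mathcal{V}$ be the space of polynomials over $K$ of degree at most $e$ in its entries. Make $\mathcal{V}$ a differential module by letting $\mathsf{Z}$ satisfy the same linear system as $Z$. The horizontal vectors of $\mathcal{V} \otimes_K \cK$ are the polynomials over $P$ of degree at most $e$ in the entries of $Z^{-1} \mathsf{Z}$. They span this module, and they lie in $\mathcal{V} \otimes_K E$.

The polynomials vanishing at $Z$ form a submodule $\mathcal{N} \subset \mathcal{V} \otimes_K F$. Then $\mathcal{N} \otimes_F \cK$ is trivial, so as a subspace of $\mathcal{V} \otimes_K \cK$ it is defined over $E$ as well as over $F$. Its reduced echelon basis therefore has coefficients in $E_0$. Letting $e$ vary, we see that the ideal of relations of $Z$ over $F$ is generated by polynomials whose coefficients are killed by $\delta_f$. The required extension exists.
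\end{proof}

\subsection{The Number of Variables}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that $\rho \circ \Phi$ has a closed formula of arity $k \leq s$, given by a tower
\[ P(t) = K_0 \subset K_1 \subset \cdots \subset K_e . \]
Shrink $\Delta$ so that the assumptions of \S\ref{secdeform} hold and the matrices in the steps of type (ii) are holomorphic. This enlarges $P$. We replace each $K_i$ by its compositum with the new field $P$, which does not change the type of any step.

By Propositions \ref{baseprop}, \ref{specialprop} and \ref{linearprop}, the field $K_e$ is inert. Since $\rho \circ \Phi \in K_e$, we obtain
\[ X_f(\rho \circ \Phi) = \delta_f(\rho \circ \Phi) = 0 \qquad \text{for all } f \in \fh . \]
This contradicts Lemma \ref{movelem}.

For the converse, choose a local slice $\iota : (\C^s, 0) \to \Delta_a \cap M^\circ$ transverse to $\mathcal{D}_1$. Every initial state $a$ near $\iota(0)$ is obtained from a point $\iota(u)$ by flowing for a time $\tau$, scaling by $\mu$ and applying a rotation $R$. Here $u$, $\tau$, $\mu$ and $R$ are holomorphic functions of $a$. Let $Q(t,u)$ be the position part of $\Phi_t(\iota(u))$. Then on a smaller polydisk
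\[ q(t,a) = \mu(a)^2 \, R(a) \, Q\big( \mu(a)^{-3} t + \tau(a), \, u_1(a), \ldots, u_s(a) \big) . \]
This is a closed formula of arity $s+1$ for the positions, and the mutual distances are algebraic over these. Finally, $s + 1$ is $4N-6$ when $d = 2$, and $6N - 10$ when $d = 3$.
\end{proof}

\section{Application to a Question of Rubel}

Rubel asked whether the solution of a system of algebraic differential equations, evaluated at a fixed time, must itself satisfy an algebraic differential equation in the initial conditions. Katriel \cite{Katriel} showed that it does not for generic polynomial systems. The results above give the same answer for the $N$-body problem, for all $N \geq 3$ and all masses.

\begin{prop}
Let $z = r_{12} \circ \Phi$, and let $b \neq 0$ be a constant variation of the initial velocities. For all $(t,a)$ outside a countable union of proper analytic subsets of $\Delta$, the function $y \mapsto z(t, a + yb)$ satisfies no non-trivial algebraic differential equation over $\C(y)$.
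\end{prop}

\begin{proof}
Let $\partial_b$ be the derivative in the direction $b$. We claim that the functions $\partial_b^j z$, for $j \geq 0$, are algebraically independent over $K = P(t)$. To prove this we may shrink $\Delta$ as in \S\ref{secdeform}. If they were dependent, then $dz \in \Omega_{\cK/K}$ would be killed by a non-zero polynomial in $\partial_b$ over $\cK$. The $q$-component of $b$ is zero, so $b \notin \mathcal{D}_1$, and the symbol of $\partial_b$ does not vanish on $W$. Thus $dz$ would be small. Proposition \ref{baseprop} and Lemma \ref{smalllem} would then give $X_f z = 0$ for all $f \in \fh$, contradicting Lemma \ref{movelem}.

There are only countably many polynomials over $\mathbb{Q}$. So outside a countable union of proper analytic subsets, the values $(\partial_b^j z)(t,a)$ are algebraically independent over $\mathbb{Q}$. But the derivatives of a solution of an algebraic differential equation generate a field of finite transcendence degree over $\mathbb{Q}$, so they satisfy a polynomial relation over $\mathbb{Q}$. Evaluating such a relation at $y = 0$ would contradict this independence.
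\end{proof}

\end{document}
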